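\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The canonical bundle formula and logarithmic forms]
{On the weak canonical bundle formula and logarithmic forms in positive characteristic}
\author{Claude}
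\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Witaszek's weak canonical bundle formula for fibrations of relative dimension one in characteristic $p>0$. The pluricanonical section needed in the proof is written down as a product of forms $du/u$, for rational and elliptic fibres alike. Moduli of curves, stable reduction, inversion of adjunction and resolution of surface singularities are not used.
\end{abstract}

\maketitle

\section{Introduction}
Many inductive arguments in birational geometry pass from a log Calabi-Yau fibration $(X,\Delta)\to Z$ to its base. In characteristic zero this is made possible by the \emph{canonical bundle formula}, which expresses $K_X+\Delta$ as the pullback of an adjoint divisor on $Z$. In characteristic $p>0$ such an expression need not exist. Witaszek discovered a substitute for fibrations in curves, and applied it to log non-vanishing, log abundance and base point freeness for threefolds (see \cite{Wit21}).

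In this article we give a simpler proof of his formula, which is the main theorem of that paper (\cite[Theorem 1]{Wit21}).

\begin{thmi}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $k$ be an algebraically closed field of characteristic $p>0$. Consider a projective log canonical pair $(X,\Delta)$ over $k$ and a contraction $\phi\colon X\to Z$ of relative dimension one such that $K_X+\Delta\sim_{\mbQ}\phi^*L$, where $L$ is a $\mbQ$-Cartier $\mbQ$-divisor. Suppose that either $p>3$, or $p>2$ and $\Delta$ is big. Then
\[
f^*L\sim_{\mbQ}tf^*K_Z+(1-t)(K_T+\Delta_T)
\]
for a finite purely inseparable morphism $f\colon T\to Z$ from a normal variety, a rational number $0\leq t<1$, and an effective $\mbQ$-divisor $\Delta_T$ on $T$.
\end{thmi}

We also prove the more general version \cite[Theorem 3.4]{Wit21}, which is the one used in the applications. It allows quasi-projective pairs, arbitrary singularities away from the generic fibre, and any $p>0$ provided that the generic fibre is smooth. It also contains a criterion for $\Delta_T$ to be big.

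Most of the machinery in the original proof is spent on the case when the geometric generic fibre is a log canonical pair, where one has to show that $L-K_Z$ is $\mbQ$-effective. For rational fibres the argument goes through the moduli space $\overline{M}_{0,m}$, a semiampleness theorem on a blow-down of its universal curve, and inversion of adjunction. For elliptic fibres it quotes the work of Chen and Zhang \cite{CZ15}, which rests on alterations, stable reduction, and positivity for semistable elliptic surfaces. Throughout, minimal resolutions of two-dimensional singularities are used to make $X$ smooth over the codimension one points of $Z$.

We replace both moduli arguments by two direct computations with differential forms (Lemmas \ref{lem:curve} and \ref{lem:poles}), and we never resolve $X$. Beyond basic facts on divisors, the proof of Theorem \ref{thm:main} needs only Weierstrass equations and duality for finite morphisms.\\

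Let us recall the earlier work. For characteristic zero we refer to \cite{Amb04}. The approach through $\overline{M}_{0,m}$ goes back to Kawamata \cite{Kaw97} and Prokhorov--Shokurov \cite{PS09}. It was carried over to positive characteristic by Cascini, Tanaka and Xu \cite{CTX15} (see also \cite{DH16}). Das and Schwede \cite{DS17} treat $F$-split fibres, and Benozzo \cite{Ben23} studies the moduli part over a curve by means of the Minimal Model Program. Chen, Wang and Zhang \cite{CWZ23} extend Witaszek's method to fibrations in singular curves.

We keep three ideas from \cite{Wit21}: the division into cases according to whether the geometric generic fibre is log canonical, the choice of $T$ when it is not, and the convex combination of two adjunctions on $T$. Lemmas \ref{lem:basechange} and \ref{lem:adjunction} are versions of standard results, and we include their proofs. The estimate in Lemma \ref{lem:poles} is an instance of the classical fact that $du/u$ has at worst logarithmic poles along every divisor (see \cite{Tem16} for its systematic use over valued fields). Our contribution is the observation that products of such forms already supply all the positivity required.

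\subsection*{An idea of the proof of Theorem \ref{thm:intro}}
Let $u$ be a rational function on $X$, let $V$ be a vertical prime divisor, and choose local coordinates $z_1,\ldots,z_r$ on $Z$ with $z_1$ vanishing on $V$. In
\[
\frac{du}{u}\wedge dz_1\wedge\cdots\wedge dz_r
= z_1\cdot\Big(\frac{du}{u}\wedge\frac{dz_1}{z_1}\wedge dz_2\wedge\cdots\wedge dz_r\Big),
\]
the form in brackets has at most a simple pole along $V$, and $z_1$ cancels it. Thus $du/u$, viewed as a rational section of $\omega_{X/Z}$, has no vertical poles, however badly the fibres degenerate.

If the geometric generic fibre $(C,B)$ is log canonical, then some multiple of $K_C+B$ is trivialised by a product of such forms. For example, on the Legendre curve $y^2=x(x-1)(x-\lambda)$ we have
\begin{equation}\label{eq:legendre}
\dlog x\otimes\dlog\frac{x-1}{x-\lambda}=(1-\lambda)\Big(\frac{dx}{y}\Big)^{\otimes2}.
\end{equation}
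After a finite base change the product gives a global section of a multiple of $K_{X/Z}+\Delta$, so the theorem holds with $T=Z$. If $(C,B)$ is not log canonical, then a component of $\Delta$ is purely inseparable over $Z$ and, following Witaszek, we restrict to it. Restricting sheaves rather than divisors lets us do so on the given singular variety.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains two consequences of duality for finite morphisms, together with the known criterion for the generic fibre to be smooth. In Section \ref{s:cbf} we prove Theorem \ref{thm:main} and deduce Theorem \ref{thm:intro}.

\subsection{Notation and conventions}
\begin{itemize}
\item Varieties are integral and defined over a fixed algebraically closed field $k$ of characteristic $p>0$. A \emph{log pair} $(X,\Delta)$ consists of a normal variety and an effective $\mbQ$-divisor with $K_X+\Delta$ being $\mbQ$-Cartier.
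\item A \emph{contraction} is a projective morphism $\phi\colon X\to Z$ of normal varieties with $\phi_*\mcO_X=\mcO_Z$. Its generic and geometric generic fibres are denoted by $X_\mu$ and $X_{\bar\mu}$. A prime divisor is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.
\item For a dominant morphism $\phi\colon X\to Z$ from a normal variety to a smooth one, $K_{X/Z}=K_X-\phi^*K_Z$. We write $\dlog u=du/u$.
\item We write $D\succeq D'$ if $D-D'$ is $\mbQ$-linearly equivalent to an effective $\mbQ$-divisor. A $\mbQ$-divisor is \emph{big} if some sections of a positive multiple of it define a generically finite rational map. On a normal variety, both properties can be checked on a \emph{large} open subset, that is, one whose complement has codimension at least two.
\item To \emph{shrink} $Z$ is to replace it by a large open subset, and all varieties over $Z$ by the preimages of this subset. By Chow's lemma, a normal variety becomes quasi-projective after shrinking. If $T\to Z$ is a finite surjective morphism of normal varieties, then shrinking $Z$ replaces $T$ by a large open subset, and in this way we can make both $Z$ and $T$ smooth.
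\end{itemize}

\section{Preliminaries}\label{s:prelim}
We denote by $\omega_V$ the dualising sheaf of a quasi-projective variety $V$. It equals $\mcO_V(K_V)$ when $V$ is normal. Let $g\colon V\to W$ be a finite morphism, separable or not, and put $c=\dim W-\dim V$. If $c=0$, or if $W$ is Cohen-Macaulay, then duality provides an isomorphism of $g_*\mcO_V$-modules
\begin{equation}\label{eq:duality}
g_*\omega_V\simeq\sExt^c_{W}(g_*\mcO_V,\omega_W)
\end{equation}
(see \cite[Chapter III, \S6 and \S8]{Har66} and \cite[Section 5.5]{KM98}).

\begin{lemma}[{cf.\ \cite[Theorem 2.4]{CZ15}}]\label{lem:basechange}
Let $f\colon T\to Z$ be a finite surjective morphism of smooth quasi-projective varieties, and let $\phi\colon X\to Z$ be a contraction with $X_\mu$ smooth. Then $X\times_ZT$ is integral. Denote its normalisation by $Y$, with projections as follows.
\[
\begin{tikzcd}
Y \arrow{r}{h} \arrow[swap]{d}{\psi} & X \arrow{d}{\phi}\\
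T \arrow{r}{f} & Z
\end{tikzcd}
\]
Then the generic fibre of $\psi$ is $X_\mu\otimes_{K(Z)}K(T)$, and
\[
h^*K_{X/Z}\sim K_{Y/T}+D
\]
for an effective vertical divisor $D$.
\end{lemma}
\begin{proof}
As $f$ is flat, $\mcA=\phi^*f_*\mcO_T$ is a locally free $\mcO_X$-algebra. Its generic stalk $K(X)\otimes_{K(Z)}K(T)$ is a field, because $X_\mu$ is smooth and geometrically connected. Hence $X\times_ZT$ is integral. The inclusion $\mcA\subseteq h_*\mcO_Y$ is an equality along $X_\mu$, since $X_\mu\otimes_{K(Z)}K(T)$ is smooth and therefore normal.

For the last claim we may work over the smooth locus of $X$, as $h$ is finite. Applying (\ref{eq:duality}) to $h$ and $f$, and restricting linear forms to $\mcA$, we get
\begin{align*}
h_*\mcO_Y(K_{Y/X})\simeq\sHom(h_*\mcO_Y,\mcO_X)
&\longrightarrow\sHom(\mcA,\mcO_X)\simeq\phi^*f_*\mcO_T(K_{T/Z})\\
&\longrightarrow h_*\mcO_Y(\psi^*K_{T/Z}).
\end{align*}
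The composition is $\mcA$-linear and is an isomorphism along $X_\mu$. It is even $h_*\mcO_Y$-linear, because the target is torsion-free and the two algebras agree generically. Thus it is a map of line bundles on $Y$, and its divisor of zeros $D$ is vertical. Finally,
$D\sim\psi^*K_{T/Z}-K_{Y/X}=h^*K_{X/Z}-K_{Y/T}$.
\end{proof}

A coherent sheaf $\mcF$ of generic rank one on a normal variety is, modulo torsion, invertible on a large open subset. Hence it has a Weil divisor class $[\mcF]$. For two such sheaves we have $[\mcF\otimes\mcG]=[\mcF]+[\mcG]$. A generically non-zero map $\mcF\to\mcG$ gives $[\mcG]\succeq[\mcF]$, and a surjective one gives $[\mcG]=[\mcF]$. In this notation, adjunction needs no $\mbQ$-Cartier assumption.

\begin{lemma}[{cf.\ \cite[Section 4.1]{Kol13}}]\label{lem:adjunction}
Let $S$ be a prime divisor on a normal quasi-projective variety $X$, let $\nu\colon T\to S$ be its normalisation, and let $j\colon T\to X$ be the induced morphism. Then $[j^*\mcO_X(K_X+S)]\succeq K_T$.
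\end{lemma}
\begin{proof}
The non-Cohen-Macaulay locus of $X$ has codimension at least three. Deleting it replaces $T$ by a large open subset, so we may assume that $X$ is Cohen-Macaulay. Applying $\sHom(-,\omega_X)$ to $0\to\mcO_X(-S)\to\mcO_X\to\mcO_S\to0$ gives a surjection
\[
\mcO_X(K_X+S)\twoheadrightarrow\sExt^1_X(\mcO_S,\omega_X)\simeq\omega_S.
\]
Evaluation at $1$ gives a map $\nu_*\omega_T\simeq\sHom(\nu_*\mcO_T,\omega_S)\to\omega_S$, which is generically an isomorphism. As $\nu$ is finite, $\nu^*\nu_*\omega_T\to\omega_T$ is surjective. Therefore
\[
[j^*\mcO_X(K_X+S)]=[\nu^*\omega_S]\succeq[\nu^*\nu_*\omega_T]=[\omega_T].\qedhere
\]
\end{proof}

The following known fact accounts for the assumptions on $p$ in Theorem \ref{thm:intro}. It plays no role in the proof of Theorem \ref{thm:main}.

\begin{proposition}[{\cite[Lemma 6.5]{CTX15}, \cite[Corollary 1.8]{PW22}}]\label{prop:smooth}
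The generic fibre $X_\mu$ of a contraction of relative dimension one is smooth if $p>2$ and $\deg K_{X_\mu}<0$, and also if $p>3$ and $\deg K_{X_\mu}=0$.
\end{proposition}

\section{A weak canonical bundle formula}\label{s:cbf}

\subsection{The canonical bundle formula for log canonical geometric fibres}
We first construct the section on the geometric generic fibre.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth connected projective curve over an algebraically closed extension of $k$. Let $B$ be a $\mbQ$-divisor on $C$ with coefficients in $[0,1]$ such that $\deg(K_C+B)=0$. Then there are $m\geq1$ and rational functions $u_1,\ldots,u_m$ on $C$ with $du_i\neq0$ and
\[
\sum_{i=1}^m\Div(\dlog u_i)=-mB.
\]
\end{lemma}
\begin{proof}
Suppose that $C\simeq\mbP^1$, so that $\deg B=2$. Choose $m$ with $mB$ integral, and write $mB=P_1+\cdots+P_{2m}$ with equal points listed consecutively. No point occurs more than $m$ times, so $P_i\neq P_{i+m}$ for $1\leq i\leq m$. Take $u_i$ to be a coordinate with its zero at $P_i$ and its pole at $P_{i+m}$. Then $\Div(\dlog u_i)=-P_i-P_{i+m}$, as required.

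Otherwise $C$ is elliptic and $B=0$. It suffices to find a product of forms $\dlog u_i$ which is a non-zero constant multiple of a power of the invariant differential $\omega$. We use the normal forms in \cite[Section III.1 and Appendix A]{Sil09}.
\begin{itemize}
\item If $p\neq2$, then $C$ is given by $y^2=x(x-1)(x-\lambda)$ with $\lambda\neq0,1$, and $\omega=dx/2y$. Here we use (\ref{eq:legendre}).
\item If $p=2$ and $j(C)\neq0$, then $C$ is given by $y^2+xy=x^3+a_2x^2+a_6$, and $\omega=\dlog x$.
\item If $p=2$ and $j(C)=0$, then $C$ is given by $y^2+y=x^3$, and $\omega=dx$. Since $dy=x^2dx$, we have
\[
\dlog x\otimes\dlog y\otimes\dlog(y+1)=\frac{x^4}{x(y^2+y)}\,\omega^{\otimes3}=\omega^{\otimes3}.\qedhere
\]
\end{itemize}
\end{proof}

Next, we show that each factor extends across the degenerate fibres.

\begin{lemma}\label{lem:poles}
Let $\psi\colon Y\to T$ be a dominant morphism from a normal variety to a smooth one, whose generic fibre $C$ is a smooth curve. Let $u$ be a rational function on $C$ with $du\neq0$ in $\Omega_{K(Y)/K(T)}$. Then there is a divisor $G\sim K_{Y/T}$ such that $G|_C=\Div(\dlog u)$ and the vertical part of $G$ is effective.
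\end{lemma}
\begin{proof}
We may replace $Y$ by its smooth locus. Taking differentials over $k$, the rule $\eta\mapsto\dlog u\wedge\psi^*\eta$ defines a rational section $\theta$ of $\sHom(\psi^*\omega_T,\omega_Y)$. Near $C$ the morphism $\psi$ is smooth, and the wedge product identifies this line bundle with $\Omega_{Y/T}$, and $\theta$ with the relative form $\dlog u$. So $\theta\neq0$, and $G=\Div\theta$ has the required restriction to $C$.

Let $V$ be a vertical prime divisor and let $Q\subsetneq T$ be the closure of $\psi(V)$. At a smooth closed point of $Q$, choose local coordinates $z_1,\ldots,z_r$ on $T$ with $z_1|_Q=0$. Then $dz_1\wedge\cdots\wedge dz_r$ generates $\omega_T$ at the generic point of $Q$. Let $\pi$ be a uniformiser of $\mcO_{Y,V}$, and write $u=e\pi^c$ and $\psi^*z_1=\pi w$, where $e$ is a unit, $c\in\mathbb Z$ and $w\in\mcO_{Y,V}$. The form
\[
\dlog u\wedge\psi^*dz_1=\frac{de}{e}\wedge d(\pi w)+c\,d\pi\wedge dw
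\]
is regular at the generic point of $V$. Hence so is its wedge product with $\psi^*(dz_2\wedge\cdots\wedge dz_r)$, which means that $\theta$ has no pole along $V$.
\end{proof}

\begin{proposition}\label{prop:lc}
Let $(X,\Delta)$ be a quasi-projective log pair and let $\phi\colon X\to Z$ be a contraction with $K_X+\Delta\sim_{\mbQ}\phi^*L$, where $L$ is a $\mbQ$-Cartier $\mbQ$-divisor. If $X_{\bar\mu}$ is a smooth curve and the coefficients of $\Delta|_{X_{\bar\mu}}$ are at most one, then $L\succeq K_Z$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:curve} to $(X_{\bar\mu},\Delta|_{X_{\bar\mu}})$. The resulting functions $u_1,\ldots,u_m$ are defined over a finite extension of $K(Z)$. Let $T$ be the normalisation of $Z$ in this extension. Shrink $Z$ so that $Z$ and $T$ are smooth and quasi-projective, and take $Y$, $h$, $\psi$, $D$ as in Lemma \ref{lem:basechange}.

Let $G_i\sim K_{Y/T}$ be the divisor attached to $u_i$ by Lemma \ref{lem:poles}. The $\mbQ$-divisor $\sum G_i+mh^*\Delta$ restricts to zero on $X_{\bar\mu}$, and its vertical part is effective. Hence it is effective, and
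\[
h^*\phi^*(L-K_Z)\sim_{\mbQ}K_{Y/T}+h^*\Delta+D\succeq0.
\]
Pushing forward by the finite morphism $h$ gives $\phi^*(L-K_Z)\succeq0$. As $\phi_*\mcO_X=\mcO_Z$, the projection formula yields $L\succeq K_Z$.
\end{proof}

\subsection{The proof of the weak canonical bundle formula}
We can now prove the formula in its general form.

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{Wit21}}]\label{thm:main}
Let $(X,\Delta)$ be a quasi-projective log pair and let $\phi\colon X\to Z$ be a contraction with $K_X+\Delta\sim_{\mbQ}\phi^*L$, where $L$ is a $\mbQ$-Cartier $\mbQ$-divisor. Suppose that $X_\mu$ is a smooth curve and that no horizontal coefficient of $\Delta$ exceeds one. Then
\[
f^*L\sim_{\mbQ}tf^*K_Z+(1-t)(K_T+\Delta_T)
\]
for a finite purely inseparable morphism $f\colon T\to Z$ from a normal variety, a rational number $0\leq t<1$, and an effective $\mbQ$-divisor $\Delta_T$ on $T$.

Suppose in addition that $\Delta\sim_{\mbQ}B+A$, where $A$ is an ample $\mbQ$-Cartier $\mbQ$-divisor and $B$ is an effective $\mbQ$-divisor with horizontal coefficients at most one. Then $f$, $t$ and $\Delta_T$ can be chosen with $\Delta_T$ big.
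\end{theorem}
\begin{proof}
For the first assertion we need to find $f$ and $0\leq t<1$ such that
\begin{equation}\label{eq:goal}
f^*L\succeq tf^*K_Z+(1-t)K_T.
\end{equation}
If the coefficients of $\Delta|_{X_{\bar\mu}}$ are at most one, then Proposition \ref{prop:lc} gives this with $f=\mathrm{id}$ and $t=0$.

Otherwise some point of $X_{\bar\mu}$ has coefficient greater than one. It lies over a unique horizontal prime divisor $S$. Write $\Delta=aS+\Gamma$ with $S\not\subseteq\Supp\Gamma$, and let $s$ and $q$ be the separable and inseparable degrees of $K(S)/K(Z)$. Then $S|_{X_{\bar\mu}}$ consists of $s$ points, each of multiplicity $q$. Thus $aq>1$ and $saq\leq\deg\Delta|_{X_{\bar\mu}}\leq2$, which forces $s=1$. Since $\frac1q<a\leq1$, we have
\[
a=(1-t)+\frac tq
\]
for a rational number $0\leq t<1$. Let $f\colon T\to Z$ be the normalisation of $Z$ in $K(S)$. It is finite and purely inseparable.

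The positive-dimensional fibres of $S\to Z$ lie over a closed subset of codimension at least two. So we can shrink $Z$ until $S\to Z$ is finite and $Z$, $T$ are smooth and quasi-projective. Now $T$ is the normalisation of $S$. Let $j\colon T\to X$ be the induced morphism, and take $Y$, $h$, $\psi$, $D$ as in Lemma \ref{lem:basechange}. The section $(j,\mathrm{id})$ of $X\times_ZT\to T$ lifts to $Y$ over the generic point of $T$. It therefore lifts everywhere, as $T$ is normal and $Y\to X\times_ZT$ is finite. This gives a section $\sigma\colon T\to Y$ of $\psi$ with $h\circ\sigma=j$. Its image $S'$ satisfies $h^*S=qS'$, because both sides are horizontal and they agree on $X_{\bar\mu}$.

Take a sufficiently divisible integer $m>0$, put $\alpha=m(1-t)$ and $\beta=mt$, and consider the Cartier divisor
\[
N=mf^*L+\beta K_{T/Z}
\]
on $T$. We have
\[
m(K_X+\Delta)=\alpha(K_X+S)+\beta\big(K_X+\tfrac1qS\big)+m\Gamma,
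\]
while Lemma \ref{lem:basechange} says that $h^*K_X+\psi^*K_{T/Z}\sim K_Y+D$. Together these give
\[
\psi^*N\sim\alpha h^*(K_X+S)+\beta(K_Y+S')+(\beta D+mh^*\Gamma).
\]
The last summand is effective and does not contain $S'$. Hence multiplication of rational functions defines a map
\[
\big(h^*\mcO_X(K_X+S)\big)^{\otimes\alpha}\otimes\mcO_Y(K_Y+S')^{\otimes\beta}\longrightarrow\psi^*\mcO_T(N).
\]
It is an isomorphism at the generic point of $S'$, since $\mcO_{X,S}$ and $\mcO_{Y,S'}$ are discrete valuation rings. Pull it back by $\sigma$, and apply Lemma \ref{lem:adjunction} to $S\subseteq X$ and to $S'\subseteq Y$. We obtain
\[
N\succeq\alpha\,[j^*\mcO_X(K_X+S)]+\beta\,[\sigma^*\mcO_Y(K_Y+S')]\succeq(\alpha+\beta)K_T.
\]
This says that $mf^*L\succeq\beta f^*K_Z+\alpha K_T$, which is (\ref{eq:goal}).

For the second assertion, shrink $Z$ so that it is quasi-projective. This is harmless, as finite covers extend by normalisation. Choose an effective ample $\mbQ$-divisor $H$ on $Z$ so small that $A-\phi^*H$ is ample. By Bertini's theorem, $A-\phi^*H\sim_{\mbQ}A'$ for an effective $\mbQ$-divisor $A'$ with coefficients at most one and no component in common with $B$. The first assertion applies to $K_X+B+A'\sim_{\mbQ}\phi^*(L-H)$, and produces $f$, $t$ and an effective $\mbQ$-divisor $\Delta'_T$. Then
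\[
\Delta_T=\Delta'_T+\frac1{1-t}f^*H
\]
is effective and big, and satisfies the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
As $(X,\Delta)$ is log canonical, the coefficients of $\Delta$ are at most one. Moreover, $\deg K_{X_\mu}=-\deg\Delta|_{X_\mu}\leq0$, with strict inequality when $\Delta$ is big. Thus $X_\mu$ is smooth by Proposition \ref{prop:smooth}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
To recover the notation of \cite[Theorem 3.4]{Wit21}, put $E=(1-t)\Delta_T$ and exchange $t$ with $1-t$. The bigness criterion is stated there for $\Delta=B+A$. Our bound on the horizontal coefficients of $B$ is then automatic if $A$ is effective, and it is implicit in the proof given there.

The bound cannot be omitted. Let $Z$ be an elliptic curve, let $X=\mbP(\mcO_Z\oplus\mcO_Z(H))$ with $\deg H>0$, and let $\Delta$ be the sum of the two disjoint sections given by the splitting. Then $\Delta$ is big and $K_X+\Delta\sim0$. Every normal purely inseparable cover $T$ of $Z$ has genus one, so $\deg\Delta_T=0$.
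\end{remark}

\begin{thebibliography}{CWZ23}

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[Ben23]{Ben23} M.~Benozzo, \emph{On the canonical bundle formula in positive characteristic}, arXiv:2305.19841.

\bibitem[CTX15]{CTX15} P.~Cascini, H.~Tanaka, and C.~Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1239--1272.

\bibitem[CWZ23]{CWZ23} J.~Chen, C.~Wang, and L.~Zhang, \emph{On canonical bundle formula for fibrations of curves with arithmetic genus one}, arXiv:2308.08927.

\bibitem[CZ15]{CZ15} Y.~Chen and L.~Zhang, \emph{The subadditivity of the Kodaira dimension for fibrations of relative dimension one in positive characteristics}, Math. Res. Lett. \textbf{22} (2015), 675--696.

\bibitem[DH16]{DH16} O.~Das and C.~D.~Hacon, \emph{On the adjunction formula for $3$-folds in characteristic $p>5$}, Math. Z. \textbf{284} (2016), 255--269.

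\bibitem[DS17]{DS17} O.~Das and K.~Schwede, \emph{The $F$-different and a canonical bundle formula}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1173--1205.

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer, 1966.

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension $2$}, Contemp. Math. \textbf{207} (1997), 79--88.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem[PS09]{PS09} Yu.~G.~Prokhorov and V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. \textbf{18} (2009), 151--199.

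\bibitem[PW22]{PW22} Zs.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022), 505--540; arXiv:1708.04268.

\bibitem[Sil09]{Sil09} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, second ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem[Tem16]{Tem16} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016, pp.~195--285.

\bibitem[Wit21]{Wit21} J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. \textbf{381} (2021), 1309--1344; arXiv:1711.04380.

\end{thebibliography}

\end{document}
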